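\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Wandering intervals for asymmetric unimodal maps]{A short proof of the non-existence of wandering intervals for asymmetric unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Olivares-Vinales and Shen that a $C^2$ unimodal map has no wandering interval, whether or not its left and right critical orders agree.
\end{abstract}

\maketitle

\section{Introduction}

Does the combinatorics of a one-dimensional map determine it up to topological conjugacy? Since Poincar\'e's work on circle homeomorphisms, wandering intervals have been known to be a basic obstruction. Denjoy \cite{Den} excluded them for sufficiently smooth circle diffeomorphisms, and Schwartz \cite{Sch} found an argument which also applies to orbits that stay away from critical points.

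Orbits that approach a critical point were handled by Guckenheimer \cite{Guc} for unimodal maps with negative Schwarzian derivative, by Yoccoz \cite{Yoc} for critical circle maps, and by de Melo and van Strien \cite{MS89} for smooth unimodal maps. The multimodal case is due to Lyubich \cite{Lyu}, Blokh and Lyubich \cite{BL}, and Martens, de Melo and van Strien \cite{MMS}. These works require the map to have the same order on the two sides of each turning point, and the problem of removing this hypothesis is recorded in \cite[Chapter IV.11]{MS93}. Kozlovski and van Strien \cite{KS} solved it for period-doubling maps with negative Schwarzian derivative and one order equal to $1$. The general unimodal case was settled by Olivares-Vinales and Shen \cite{OS}.

Following \cite{OS}, let $\mathcal U^2$ be the class of maps $f\colon[0,1]\to[0,1]$ for which there is a point $c\in(0,1)$ with these properties:
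\begin{itemize}
\item away from $c$, the map $f$ is $C^2$ and $Df$ does not vanish;
\item there are \emph{critical orders} $\ell_-,\ell_+\ge1$ and $C^2$ diffeomorphisms $\phi_\pm,\varphi_\pm$ of $\R$, with $\phi_\pm(c)=\varphi_\pm(f(c))=0$, such that
\[ |\varphi_\pm(f(x))|=|\phi_\pm(x)|^{\ell_\pm}\]
whenever $x$ is close to $c$ and $\pm(x-c)\ge0$.
\end{itemize}
Our purpose is to give a simpler proof of their theorem.

\begin{maintheorem}[\cite{OS}]
No map in $\mathcal U^2$ has a wandering interval.
\end{maintheorem}

Here a non-degenerate interval is \emph{wandering} if its forward iterates are pairwise disjoint and none of its points has a periodic orbit as its $\omega$-limit set.

The framework comes from \cite{OS}. As there, we study the closest returns of a wandering interval to the critical value, and play the decay of a ratio $\eta_k$ against a lower bound for the size of the returns. The pull-backs we use, the division into two cases, and the idea of looking at a second iterate in one of them are also taken from that paper. Three changes shorten the argument.
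\begin{enumerate}
\item We use a cross-ratio inequality whose error depends only on the orbit of the \emph{inner} interval. For a wandering interval this orbit is disjoint, so the intersection multiplicity estimates in the proof of \cite[Lemma A]{OS} are not needed. The same inequality replaces the Koebe principle.
\item Both cases lead to one estimate, \eqref{eq:main}, in which the critical orders do not appear. Together with \eqref{eq:short}, it replaces \cite[Lemmas B and C]{OS}.
\item The contradiction comes from a quotient of logarithms that is unchanged by power maps. So we never compare $\ell_-$ with $\ell_+$, nor find out on which side of $c$ the returns pass, which is a large part of the work in \cite{OS}.
\end{enumerate}
The symmetric and asymmetric cases are proved together. The only result we quote is that maps with negative Schwarzian derivative do not decrease cross-ratios.

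\section{Proof of the Main Theorem}

We reduce the theorem to three lemmas, which are proved in \S\ref{sec:lemmas}. We write $|J|$ for the length of $J$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $f$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

Suppose that $f\in\mathcal U^2$ has a wandering interval. If $f^n$, $n\ge1$, maps an interval $P$ monotonically into itself, then every $f^{2n}$-orbit in $P$ is monotone and so converges. Hence
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{\itshape an interval which contains an iterate of a wandering interval is not mapped monotonically into itself by any $f^n$, $n\ge1$.}
\tag{$*$}
\end{equation}
In particular $f$ is not monotone. Conjugating by $x\mapsto1-x$ if necessary, we assume that $c$ is a maximum, and we put $c_1=f(c)$. Extending both branches to a larger interval and rescaling, we also assume that $f(0)=f(1)=0$ and $c_1<1$. Then each branch maps $(0,c)$, respectively $(c,1)$, homeomorphically onto $(0,c_1)$.

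Choose the signs of $\varphi_\pm$ so that $\varphi_\pm\circ f\ge0$. On $[0,c]$ and on $[c,1]$ we have, respectively,
\begin{equation}\label{eq:factor}
f(x)=\varphi_\pm^{-1}\bigl(\psi_\pm(x)^{\ell_\pm}\bigr),
\qquad \psi_\pm:=(\varphi_\pm\circ f)^{1/\ell_\pm}.
\end{equation}
Since $\psi_\pm=|\phi_\pm|$ near $c$, the map $\psi_\pm$ is a $C^2$ diffeomorphism of the corresponding closed interval onto its image. It follows that $f$ is Lipschitz and that
\begin{equation}\label{eq:order}
c_1-f(x)\asymp|x-c|^{\ell_\pm}\quad\text{for }\pm(x-c)\ge0.
\end{equation}

The first lemma is classical.

\begin{lemm}\label{lem:Q}
There is an open wandering interval $Q\subset(0,1)$ whose iterates $Q_n=f^n(Q)$ satisfy $\dist(Q_n,c)>0$ for all $n\geq0$ and $\inf_n\dist(Q_n,c)=0$, and which is maximal in the following sense: every open interval $T$ with $Q\subsetneq T\subset(0,1)$ has an iterate containing $c$.
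\end{lemm}

Thus the intervals $Q_n$, $n\ge1$, lie to the left of $c_1$ and accumulate on it.

\begin{defi}
Put $s(0)=1$, and let $s(k+1)$ be the least $n>s(k)$ such that $Q_n$ lies to the right of $Q_{s(k)}$. The interval $I_k=Q_{s(k)}=(a_k,b_k)$ is the \emph{$k$th closest return}. Put
\[ d_k=c_1-a_k,\qquad \eta_k=\frac{c_1-b_k}{c_1-a_k}\in(0,1).\]
\end{defi}

By construction $d_k\to0$, $d_{k+1}\le\eta_kd_k$, $|I_k|=(1-\eta_k)d_k$, and
\begin{equation}\label{eq:left}
Q_n\text{ lies to the left of }I_k\quad\text{if }1\le n<s(k+1)\text{ and }n\ne s(k).
\end{equation}

\begin{lemmaA}[cf.\ \cite{Guc,BL,MMS,OS}]
We have $\eta_k\to0$ as $k\to\infty$.
\end{lemmaA}

The main step compares two consecutive returns. Let $\ell(k)\in\{\ell_-,\ell_+\}$ be the critical order on the side of $c$ that contains $Q_{s(k+1)-1}$.

\begin{lemmaB}
There is $K\ge1$ such that, for all large $k$,
\[ \eta_{k+1}\le(K\eta_k)^{\ell(k)}\qquad\text{and}\qquad d_{k+1}\ge\Bigl(\frac{d_k}{K\eta_k}\Bigr)^{\ell(k)}.\]
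\end{lemmaB}

\begin{proof}[Completion of the proof of the Main Theorem]
For large $k$ we have $K\eta_k<1$ by Lemma A. Since $d_{k+1}<d_k$, the second inequality of Lemma B forces $\ell(k)>1$. Choose $M\ge K$ so that $MK^\ell\le M^\ell$ for each $\ell\in\{\ell_-,\ell_+\}$ with $\ell>1$, and put $\theta_k=M\eta_k$. For large $k$ we then have $\theta_k<1$ and
\[ \theta_{k+1}\le\theta_k^{\ell(k)},\qquad d_{k+1}\ge(d_k/\theta_k)^{\ell(k)}.\]
Take logarithms and divide. The factor $\ell(k)$ cancels, and we get
\[ 0<\frac{\log(1/d_{k+1})}{\log(1/\theta_{k+1})}\le\frac{\log(1/d_k)}{\log(1/\theta_k)}-1 .\]
This cannot hold for all large $k$.
\end{proof}

\section{Proof of the Lemmas}\label{sec:lemmas}

\subsection{Cross-ratio distortion}

Let $J$ and $T$ be bounded open intervals with $\overline J\subset T$, and let $L$ and $R$ be the components of $T\setminus J$, in either order. We work with the cross-ratio
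\[ \Delta(T,J)=\frac{|L\cup J|\,|J\cup R|}{|L|\,|R|}
=\Bigl(1+\frac{|J|}{|L|}\Bigr)\Bigl(1+\frac{|J|}{|R|}\Bigr).\]
In the next lemma nothing is assumed about the total length of the orbit of $T$. Estimates of this kind are known; see \cite[Chapter IV]{MS93} and \cite[\S2]{GSS}. We include the proof.

\begin{lemm}\label{lem:cr}
There is $C_0=C_0(f)$ with the following property. If $F=f^n$ is injective on $T\subset(0,1)$ and $\sum_{j=0}^{n-1}|f^j(J)|\le1$, then
\begin{equation}\label{eq:cr}
\Delta(T,J)\le C_0\,\Delta(F(T),F(J)).
\end{equation}
If in addition $|F(J)|\le2|F(L)|$, then
\begin{equation}\label{eq:koebe}
\frac{|J\cup R|}{|R|}\le\Delta(T,J)\le3C_0\,\frac{|F(J\cup R)|}{|F(R)|}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\psi$ be a $C^2$ diffeomorphism of a compact interval onto its image. The function
\[ \Phi(x,y)=\log\Bigl|\frac{\psi(y)-\psi(x)}{y-x}\Bigr|=\log\int_0^1|D\psi(x+t(y-x))|\,dt\]
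is Lipschitz. So, for $T=(u,v)$ and $J=(x,y)$ in the domain of $\psi$,
\[ \log\frac{\Delta(\psi(T),\psi(J))}{\Delta(T,J)}
=\bigl[\Phi(u,y)-\Phi(u,x)\bigr]+\bigl[\Phi(v,x)-\Phi(v,y)\bigr]\ge-C_\psi|J|.\]
For $\ell>1$ the map $t\mapsto t^\ell$ has negative Schwarzian derivative on $(0,\infty)$. It therefore does not decrease the cross-ratio $|T||J|/(|L||R|)=\Delta(T,J)-1$; see \cite[\S IV.1]{MS93}. The three factors in \eqref{eq:factor} are Lipschitz, so there is $C=C(f)$ such that
\[ \Delta(f(T),f(J))\ge e^{-C|J|}\Delta(T,J)\quad\text{whenever }c\notin T.\]
Iterating gives \eqref{eq:cr} with $C_0=e^C$. Finally, \eqref{eq:koebe} follows from \eqref{eq:cr} because $1+|F(J)|/|F(L)|\le3$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Q}}

Let $W$ be a wandering interval. Replacing it by the interior of a forward iterate, we assume that it is open and that none of its iterates contains $c$. Let $Q\subset(0,1)$ be the largest open interval containing $W$ with this property. If $Q_i$ met $Q_{i+p}$ for some $p\ge1$, then $\bigcup_{j\ge0}Q_{i+jp}$ would be an interval mapped monotonically into itself by $f^p$, contrary to \eqref{eq:star}. So the $Q_n$ are pairwise disjoint. Then $|Q_n|\to0$, all points of $Q$ have the same $\omega$-limit set, and $Q$ is wandering.

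If $c\in\partial Q_n$ for some $n$, we start again with $W=Q_{n+1}$. The new $Q$ contains an interval $(x,c_1)$, which its later iterates must avoid, so none of its iterates has $c$ as an endpoint. We may thus assume that $\dist(Q_n,c)>0$ for all $n$.

The rest is the argument of Schwartz \cite{Sch}. Suppose that $\dist(Q_n,c)\ge2\delta$ for all $n$, where $0<\delta<1$, and let $\Lambda$ bound $|D^2f/Df|$ on $\{|x-c|\ge\delta\}$. Take an open interval $T$ with $Q\subsetneq T\subset(0,1)$ and $|T\setminus Q|\le\delta e^{-2\Lambda}|Q|$. We claim that $|f^n(T)\setminus Q_n|\le\delta|Q_n|$ for all $n$. If this holds for all $j<n$, then the intervals $f^j(T)$, $j<n$, lie in $\{|x-c|\ge\delta\}$ and have total length at most $2$. Hence $\sup_T|Df^n|\le e^{2\Lambda}\inf_T|Df^n|$, and the claim holds for $n$. It follows that no iterate of $T$ contains $c$, contrary to the choice of $Q$. \qed

\subsection{Proof of Lemma A}

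Let $n=s(k+1)$ and $T_n=(a_k,c_1)$. For $j=n-1,\dots,0$, let $T_j$ be the component of $f^{-1}(T_{j+1})$ containing $Q_j$. We claim that $c_1\notin T_j$ for $1\le j\le n$. Otherwise, take the largest $j$ with $c_1\in T_j$. Then $f^{n-j}$ maps $T_j$ homeomorphically onto $(a_k,c_1)$, while $(a_k,c_1)\subset T_j$ by \eqref{eq:left}. This contradicts \eqref{eq:star}.

Hence $f^n$ maps $T_0$ homeomorphically onto $(a_k,c_1)$. Since $Q$ is maximal, $|T_0\setminus Q|\to0$ as $k\to\infty$, and so $\Delta(T_0,Q)\to\infty$. The $Q_j$ are disjoint, so \eqref{eq:cr} applies and gives
\[ \Bigl(1+\frac{|I_{k+1}|}{|I_k|}\Bigr)\frac1{\eta_{k+1}}\ \ge\ \Delta\bigl((a_k,c_1),I_{k+1}\bigr)\longrightarrow\infty .\]
Thus $\eta_{k+1}\to0$ along those $k$ for which $|I_{k+1}|\le|I_k|$. There are infinitely many such $k$, because $|I_k|\to0$. If $k$ is one of them and is large, then $\eta_{k+1}\le1/2$, so $|I_{k+2}|\le c_1-b_{k+1}\le|I_{k+1}|$, and $k+1$ is one of them too. Hence all large $k$ occur, and $\eta_k\to0$. \qed

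\subsection{Proof of Lemma B}

Fix a large $k$ and put
\[ m=s(k+1)-s(k),\qquad h=f^{m-1},\qquad g=f^m,\qquad I'=h(I_k)=Q_{s(k+1)-1}.\]
The set $V=f^{-1}((a_k,c_1])$ is an open interval containing $c$ and $\overline{I'}$. We first pull it back to $I_k$, as in \cite[\S3.3]{OS}.

\begin{lemm}\label{lem:U}
There is an open interval $U\supset I_k$ which $h$ maps homeomorphically onto $V$, and the intervals $U,f(U),\dots,f^{m-1}(U)$ are pairwise disjoint.
\end{lemm}

\begin{proof}
Put $U_{m-1}=V$ and, for $j=m-2,\dots,0$, let $U_j$ be the component of $f^{-1}(U_{j+1})$ containing $f^j(I_k)$. Suppose that $U_j$ meets $V$ for some $j<m-1$. The interval $f(U_j)$ then meets $(a_k,c_1]$ and contains $f^{j+1}(I_k)$, which lies to the left of $I_k$ by \eqref{eq:left}. So $f(U_j)$ meets $I_k$. Applying $f^{m-j-1}$, we see that $(a_k,c_1]$ meets $f^{m-j-1}(I_k)$, contrary to \eqref{eq:left}.

Thus $U_j\cap V=\emptyset$ for $j<m-1$. In particular $c\notin U_j$, so $f\colon U_j\to U_{j+1}$ is a homeomorphism. If $U_i$ met $U_j$ with $i<j$, then $U_{i+m-1-j}$ would meet $V$. So we can take $U=U_0$.
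\end{proof}

Consequently, the hypothesis on the total length in Lemma \ref{lem:cr} holds for $F=h$ or $F=g$ and any $J\subset U$.

\begin{proof}[Proof of Lemma B]
Let $z\in U$ be the point with $h(z)=c$, and let $S$ be the component of $U\setminus\{z\}$ containing $I_k$. The map $g$ sends $S$ homeomorphically onto $(a_k,c_1)$. By \eqref{eq:star}, $S$ does not contain $(a_k,c_1)$, and therefore $\sup S<c_1$.

Put $H=U\cap(0,c_1)$, so that $H\supset S\cup\{z\}$. Let $R'$ be the component of $h(H)\setminus I'$ which contains $c$, and let $L'$ be the other one; thus $f(L')=(a_k,a_{k+1}]$. By \eqref{eq:order}, the endpoints of $L'$ are at distances comparable to $d_{k+1}^{1/\ell(k)}$ and $d_k^{1/\ell(k)}$ from $c$. Since $d_{k+1}/d_k\le\eta_k\to0$ and $I'$ lies between $c$ and $L'$, we have $|I'|\le|L'|$ for large $k$. As $c_1\notin H$, we get from \eqref{eq:koebe} that
\[ \frac1{\eta_k}\le\Delta(H,I_k)\le3C_0\Bigl(1+\frac{|I'|}{|R'|}\Bigr).\]
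By Lemma A it follows that, for large $k$,
\begin{equation}\label{eq:short}
|R'|\le6C_0\,\eta_k|I'|\le|I'|\le|L'|.
\end{equation}
We shall show that
\begin{equation}\label{eq:main}
d_k\lesssim\eta_k|I'|.
\end{equation}
This is enough. Indeed, \eqref{eq:order} applied to the two endpoints of $I'$ gives
\[ d_{k+1}\gtrsim|I'|^{\ell(k)}\qquad\text{and}\qquad c_1-b_{k+1}\lesssim|R'|^{\ell(k)}.\]
So the first inequality of Lemma B follows from \eqref{eq:short}, and the second from \eqref{eq:main}.

\medskip
\noindent\textbf{Case 1.} $c_1\notin U$. Then $h(H)=V$, so $f(R')=(a_k,c_1]$. Since $f$ is Lipschitz, $d_k\lesssim|R'|\lesssim\eta_k|I'|$.

\medskip
\noindent\textbf{Case 2.} $c_1\in U$. Then $S=(u,z)$ with $u<a_k<b_k<z<c_1$. The map $g$ increases on $(u,z]$ and decreases on $[z,c_1]$, and $g(z)=c_1$. Put $L=(u,a_k]$, so that $h(L)=L'$ and $g(L)=(a_k,a_{k+1}]$.

Consider $w=g(c_1)\in(a_k,c_1]$. We have $w\notin I_k$, since otherwise $g(I_j)\subset I_k$ for all large $j$. We also have $w<z$, since otherwise $g$ would map $[z,c_1]$ monotonically into itself, contrary to \eqref{eq:star}. So there is $y\in(z,c_1)$ with $g(y)=z$, and
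\[ u<a_k<b_k\le w<z<y<c_1 .\]
Let $P=(y,c_1)$. Then $g(P)=(w,z)$, and $g^2$ maps $P$ monotonically onto $(g(w),c_1)$. Since $P$ contains $I_j$ for large $j$, it follows from \eqref{eq:star} that
\begin{equation}\label{eq:expand}
|g^2(P)|>|P|.
\end{equation}

We bound the expansion in each of the two steps by \eqref{eq:koebe}, using the same $L$ both times. First take $F=h$, $J=(a_k,y)$ and $R=[y,c_1)$. The interval $h(J\cup R)=I'\cup R'$ has length at most $2|I'|\le2|h(L)|$ by \eqref{eq:short}. Hence
\[ \frac{|g(P)|}{|P|}\lesssim\frac{|h(P)|}{|P|}\lesssim\frac{|I'|}{d_k}.\]
Next take $F=g$, $J=(a_k,w)$ and $R=[w,z)$. The interval $g(J\cup R)=(a_{k+1},c_1)$ has length $d_{k+1}\le\eta_kd_k\le|I_k|\le|g(L)|$, and $|J\cup R|\ge|I_k|\ge d_k/2$. Hence
\[ \frac{|g^2(P)|}{|g(P)|}\lesssim\frac{d_{k+1}}{d_k}\le\eta_k .\]
Multiplying the last two estimates and using \eqref{eq:expand}, we obtain \eqref{eq:main}.
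\end{proof}

\end{document}
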